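\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\begin{document}

\begin{center}
{\Large\textbf{Thermal dark matter in the Constrained NMSSM\\[2pt]
with three right-handed neutrinos}}\\[0.4cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this article, we solve in closed form the one-loop renormalization group
equations of the singlet sector of the Constrained NMSSM with right-handed
neutrinos, for small $\lambda$, $\kappa$ and arbitrary Majorana couplings
$\lambda_{N_i}$. We show that with at most two sizeable couplings, the case
studied so far, a singlet expectation value requires $|A_0|>\sqrt3\,m_0$.
Three comparable couplings, $\lambda_N\gtrsim0.9$ at the unification scale,
remove this bound altogether. We give sufficient conditions under which the
singlet sector introduces no deeper vacuum anywhere in field space. The model
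then reproduces the Constrained MSSM with $A_0\simeq0$ and
$|B_0|<m_0/\sqrt7$, which includes the focus-point region at large
$\tan\beta$. Combining this map with published spectra and analytic
estimates, we identify a region at $\tan\beta\simeq50$ in which a singlino
coannihilates with higgsinos. It accommodates the Higgs mass, the direct
detection limits and the observed relic density, with fully universal soft
terms and no late entropy production.
\end{abstract}

\section{Introduction}

In the Next-to-Minimal Supersymmetric Standard Model (NMSSM), the higgsino
mass $\mu$ originates from the vacuum expectation value (VEV) of a singlet $S$
(see Ref.~\cite{review} for a review). Its most predictive version, the
Constrained NMSSM (CNMSSM), has a common scalar mass $m_0$, gaugino mass
$m_{1/2}$ and trilinear parameter $A_0$ at the Grand Unification (GUT) scale.

Universality is far more restrictive here than in the Constrained MSSM
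(CMSSM). The singlet soft terms hardly run, and a VEV for $S$ requires
$|A_0|\gtrsim3m_0$~\cite{FJR,DET}. This leads to small $m_0$ and a light stau.
In contrast, most of the CMSSM parameter space found to be compatible with the
Higgs mass and thermal dark matter (DM) lies in the focus-point
region~\cite{FMM}, which has $m_0\sim10$~TeV and disappears for
$A_0\gtrsim m_0$~\cite{EOSS}.

Cerde\~no, De Romeri, Mart\'in-Lozano, Olive and Seto~\cite{CDMOS} observed
that right-handed (RH) neutrinos with couplings $\lambda_{N_i}SN_i^2$ help to
drive the singlet mass-squared negative. In numerical scans with two large
couplings and $A_0=-3.5\,m_0$ they obtained $m_h\simeq125$~GeV for
$m_0\simeq1$~TeV. The smallest ratio that they report is $|A_0|/m_0=2.6$, with
$m_0\simeq1.5$~TeV. The lightest supersymmetric particle (LSP) was
overabundant in both of their scenarios, so that a non-standard thermal
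history was needed. We know of no later work that resolves this problem within
the model.

Several related ideas are older. Radiative breaking by Majorana couplings was
proposed for the Peccei--Quinn symmetry in Ref.~\cite{MSY}, and studied
numerically with three equal couplings in Ref.~\cite{BBS}. In the $B-L$ model,
nearly degenerate couplings are known to favour $R$-parity
conservation~\cite{FS}. Couplings to exotic quarks permit large $m_0$ in the
constrained E$_6$SSM~\cite{E6}. The vacua of the $S$--$N$ system were
classified in Ref.~\cite{KO} for soft terms that do not run, in which case
$|A_0|>3m_0$ is again necessary.

In this paper, we show that the model of Ref.~\cite{CDMOS}, with the same
fields and boundary conditions, needs neither a large $A_0$ nor late dilution.
We derive the generalization of $|A_0|>3m_0$ to arbitrary $\lambda_{N_i}$, and
find that the third family is decisive. The range $|A_0|\le\sqrt3\,m_0$ is
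inaccessible unless the RH neutrino masses satisfy the triangle inequality,
and all of it opens up for three equal couplings above a critical value. The
focus-point region then becomes available. There the relic density can be set
by singlino--higgsino coannihilation, a mechanism familiar from the NMSSM
without full universality~\cite{EH}.

The article is organized as follows. In Section~\ref{sec:rge} we solve the
renormalization group equations (RGEs), match the model to the CMSSM and study
vacuum stability. These results are derived analytically, at
leading-logarithmic order and for small $\lambda$ and $\kappa$. In
Section~\ref{sec:res} we apply them to DM. The numbers in that section combine
published CMSSM results with analytic estimates, and we have not performed a
numerical scan. We conclude in Section~\ref{sec:con}. Higher-order corrections
and the MSSM running are collected in the Appendices.

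\section{RGEs and the singlet vacuum}
\label{sec:rge}

The superpotential is
\begin{equation}
W=W_{\rm Yuk}+\lambda S\,H_u\cdot H_d+\frac{\kappa}{3}S^3
+\sum_{i=1}^3\lambda_{N_i}SN_i^2+(y_N)_{ij}L_i\cdot H_u\,N_j\,,
\end{equation}
where $W_{\rm Yuk}$ contains the MSSM Yukawa terms. Each monomial $W_\alpha$
gives a soft term $A_\alpha W_\alpha+{\rm h.c.}$ in the potential, with the
sign conventions of Ref.~\cite{review}. We write $A_i$ and $m_i^2$ for the
trilinear parameter of $SN_i^2$ and the soft mass of $\tilde N_i$. All
parameters are real. At $M_{\rm GUT}$, every trilinear parameter equals $A_0$
and every scalar mass, including $m_S$, equals $m_0>0$.

As in Ref.~\cite{CDMOS}, we take $\lambda,\kappa\lesssim10^{-2}$. Their effect
on the running is at most of order $10^{-4}$ in units of the soft terms, and
we neglect it, together with that of the seesaw couplings $y_N$. The RH
neutrinos have masses $M_{N_i}=2|\lambda_{N_i}s|$, where $s=\langle S\rangle$.
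The singlet soft terms stop running at this scale, which is where we evaluate
them. Appendices~\ref{app:one} and \ref{app:two} show that threshold and
two-loop corrections are small.

\subsection{Closed-form solution}

Let $\ell=\ln(M_{\rm GUT}/Q)$ and $Y_i=\lambda_{N_i}^2(Q)/4\pi^2$, and let a
prime denote $d/d\ell$. The one-loop RGEs are~\cite{MV,CDMOS,BBS}
\begin{align}
Y_i'&=-Y_i\Big(\sum_jY_j+4Y_i\Big), &
A_i'&=-\sum_jY_jA_j-4Y_iA_i\,,\nonumber\\
A_\kappa'&=-3\sum_jY_jA_j\,, &
A_\lambda'&=B'_{\rm MSSM}-\sum_jY_jA_j\,,\label{eq:rge}\\
(m_S^2)'&=-\sum_jY_jX_j\,, &
(m_i^2)'&=-2Y_iX_i\,.\nonumber
\end{align}
Here $X_i=m_S^2+2m_i^2+A_i^2$, and $B'_{\rm MSSM}$ is the right-hand side of
the RGE for the MSSM bilinear parameter. We define
\begin{equation}
p_i=\ell\,Y_i\,,\quad P=\sum_ip_i\,,\quad a_i=1-P-4p_i\,,\quad
w=\sum_ip_ia_i=P-P^2-4\sum_ip_i^2\,.
\label{eq:defs}
\end{equation}
For arbitrary couplings, the solution with universal boundary conditions is
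\begin{align}
A_i&=a_iA_0\,, & m_i^2&=(1-6p_i)\,m_0^2-2p_ia_iA_0^2\,,\nonumber\\
A_\kappa&=(1-3P)A_0\,, & m_S^2&=(1-3P)\,m_0^2-wA_0^2\,,
\label{eq:sol}
\end{align}
and the RH neutrinos shift $A_\lambda$ by $-PA_0$. That soft terms can be
written in terms of the running couplings in this way is known from other
models~\cite{Kazakov}.

To verify Eq.~\eqref{eq:sol}, note that the first RGE gives $p_i'=Y_ia_i$.
Hence $P'=\sum_jY_ja_j$ and $a_i'=-\sum_jY_ja_j-4Y_ia_i$, which are the
equations for the trilinear terms. The last relation can be written as
$\ell a_i'=-w-4p_ia_i$, so that Eq.~\eqref{eq:sol} implies
\begin{equation}
X_i=3a_im_0^2+(a_i^2+\ell a_i')A_0^2\,,\qquad
Y_iX_i=\big(3p_im_0^2+p_ia_iA_0^2\big)'\,.
\end{equation}
The two mass equations follow, and the boundary conditions hold because
$p_i=0$ at $\ell=0$.

We will also need the sign of $w$. Using $4p_i=1-P-a_i$,
\begin{equation}
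(\ell w)'=w+\sum_ip_i\,(a_i^2-w-4p_ia_i)=2\sum_ip_ia_i^2\,.
\end{equation}
Thus $w>0$ at every scale below $M_{\rm GUT}$, unless all the couplings
vanish. With $n$ non-zero couplings $\sum_ip_i^2\ge P^2/n$, and $w>0$ gives
$P<n/(n+4)$. Equal couplings cover this entire range, since in that case
\begin{equation}
P=\frac{n\,Y_0\ell}{1+(n+4)\,Y_0\ell}\,,\qquad
Y_0=\frac{\lambda_N^2(M_{\rm GUT})}{4\pi^2}\,.
\label{eq:Pdeg}
\end{equation}

As a check, take $n=3$, $A_0=m_0$ and running from $2.4\times10^{18}$ to
$10^{10}$~GeV. Equations~\eqref{eq:sol} and \eqref{eq:Pdeg} give $m_S^2<0$ for
an initial value $2\lambda_N>1.69$. The two-loop numerical result of
Ref.~\cite{BBS} is $1.73$.

\subsection{Radiative breaking and the bound on $A_0$}
\label{sec:bound}

For small $\lambda$ and $\kappa$ the singlet VEV is determined by
\begin{equation}
V_S=\kappa^2|S|^4+\Big(\frac{\kappa A_\kappa}{3}S^3+{\rm h.c.}\Big)
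+m_S^2|S|^2\,.
\end{equation}
Using the symmetries of $V_S$ we take $x\equiv\kappa s$ to be real. A non-zero
stationary point obeys
\begin{equation}
2x^2+A_\kappa x+m_S^2=0\,,
\label{eq:tad}
\end{equation}
which requires $A_\kappa^2\ge8m_S^2$. The deeper root has $xA_\kappa\le0$ and
\begin{equation}
|x|=\frac14\Big(|A_\kappa|+\sqrt{A_\kappa^2-8m_S^2}\Big),\qquad
V_S(s)=-\frac{|x|^3}{\kappa^2}\Big(|x|-\frac{|A_\kappa|}{3}\Big).
\label{eq:x}
\end{equation}
It lies below the origin if and only if $A_\kappa^2>9m_S^2$. By
Eq.~\eqref{eq:sol}, this condition reads
\begin{equation}
\big[(1-3P)^2+9w\big]\,A_0^2>9\,(1-3P)\,m_0^2\,.
\label{eq:master}
\end{equation}
For $P=0$ we recover the CNMSSM bound. Two consequences follow.

First, suppose that $M_{N_3}\ge M_{N_1}+M_{N_2}$, where $N_3$ is the heaviest
state. This includes every model with at most two non-zero couplings. Since
$M_{N_i}\propto\sqrt{p_i}$, Heron's identity
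\begin{equation}
P^2-2\sum_ip_i^2=\sigma\prod_i\big(\sigma-2\sqrt{p_i}\big),\qquad
\sigma=\sum_i\sqrt{p_i}\,,
\end{equation}
gives $\sum_ip_i^2\ge P^2/2$. Then $0<w\le P(1-3P)$, and so $P<1/3$. The
requirement $A_\kappa^2\ge8m_S^2$ now implies $(1+5P)A_0^2\ge8m_0^2$.
Therefore even a metastable singlet VEV is subject to
\begin{equation}
M_{N_3}\ge M_{N_1}+M_{N_2}\quad\Longrightarrow\quad|A_0|>\sqrt3\,m_0\,.
\label{eq:nogo}
\end{equation}
The constant is optimal. For two equal couplings Eq.~\eqref{eq:master} becomes
$(1+6P)A_0^2>9m_0^2$, and $P\to1/3$ as the couplings grow.

Second, since $w>0$, Eq.~\eqref{eq:master} holds for \emph{every} $A_0$,
including $A_0=0$, if and only if $P>1/3$. Three families can achieve this,
because $3/7>1/3$. For equal couplings the condition is
\begin{equation}
\lambda_N^2(M_{\rm GUT})>\frac{2\pi^2}{\ell}\,.
\label{eq:crit}
\end{equation}
With $M_{\rm GUT}=10^{16}$~GeV and $M_N=6\times10^5$~GeV we have $\ell=23.5$.
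The critical coupling is then $0.92$ at $M_{\rm GUT}$ and $0.43$ at $M_N$,
well within the perturbative domain. By continuity, the couplings need not be
exactly equal.

\subsection{Matching to the CMSSM}

For $\lambda,\kappa\to0$ at fixed ratio, the singlet enters the Higgs sector
only through $\mu=\lambda s$ and $B=A_\lambda+x$~\cite{review}. Neither
parameter feeds into the running of the other soft terms. The non-singlet
spectrum is therefore that of the CMSSM with the same $m_0$, $m_{1/2}$ and
$A_0$, and with the GUT-scale bilinear parameter
\begin{equation}
B_0=(1-P)A_0+x\,.
\end{equation}
The value of $\mu=(\lambda/\kappa)\,x$ required by electroweak symmetry
breaking fixes $\kappa/\lambda$. In addition there is a singlino of mass
$2|x|$, a singlet scalar, and a singlet pseudoscalar with
$m_a^2=-3xA_\kappa$.

We are mainly interested in $|A_0|\ll|x|$, which we denote by $A_0\simeq0$.
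A small non-zero $A_0$ gives the pseudoscalar a mass and selects the sign of
$x$, but is otherwise immaterial. In this limit $B_0=x$ and
$2x^2=(3P-1)m_0^2$. Inverting Eq.~\eqref{eq:Pdeg} for $n=3$, we find
\begin{equation}
\lambda_N^2(M_{\rm GUT})=\frac{2\pi^2}{\ell}\,
\frac{m_0^2+2B_0^2}{m_0^2-7B_0^2}\,,\qquad
\frac{\kappa}{\lambda}=\frac{B_0}{\mu}\,,\qquad
m_{\tilde S}=2|B_0|\,.
\label{eq:map}
\end{equation}
Thus every CMSSM point with $A_0\simeq0$ and $0<|B_0|<m_0/\sqrt7$ is
reproduced with full universality, whatever the size of $m_0$. The upper end
of this range needs strong coupling. We will only use $|B_0|\le m_0/4$, for
which $\lambda_N(M_{\rm GUT})\lesssim1.3$.

\subsection{Vacuum stability}
\label{sec:stab}

The couplings that lower $m_S^2$ also lower $m_i^2$, and could generate deeper
minima that break $R$-parity. We now bound the potential with all scalar
fields switched on, by extending the completion of squares that underlies the
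classic condition $|A_0|<3m_0$~\cite{FJR}. We take three equal couplings, with
$A_i=A_N$ and $m_i^2=m_N^2$, assume Eq.~\eqref{eq:master} and
$A_\kappa\neq0$, and neglect quark mixing. The potential $V$ is the tree-level
one, with low-scale parameters, plus the one-loop term $V_1(|S|)$ of
Eq.~\eqref{eq:V1}. This term matters when $|m_S^2|\ll m_0^2$, and for
$m_N^2>0$ it has its global minimum at $|S|=|s|$.

Choose $\kappa>0$ and write $\kappa S=\xi e^{i\theta}$ with $\xi\ge0$. Let
$\phi_a$ be the scalar fields, $q_a$ their hypercharges, and
$W_a=\partial W/\partial\phi_a$. For any complex $c_a$ and real $\zeta$,
\begin{align}
|W_a|^2&\ge-2\,{\rm Re}\,(c_a\phi_aW_a)-|c_a|^2|\phi_a|^2\,,\label{eq:sq}\\
V_D&\ge\frac{g'^2}{2}\Big(\sum_aq_a|\phi_a|^2\Big)^2
\ge\zeta\sum_aq_a|\phi_a|^2-\frac{\zeta^2}{2g'^2}\,.
\end{align}
When Eq.~\eqref{eq:sq} is summed over $a$, it cancels the trilinear soft term
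of any monomial whose three $c_a$ add up to $A_\alpha$. This happens for every
monomial except $S^3$ if we take, for each family,
\begin{align}
c_S&=-|x|e^{-3i\theta}, & c_N&=\tfrac12(A_N-c_S), & c_{H_u}&=0,\nonumber\\
c_{H_d}&=A_\lambda-c_S, & c_Q&=c_U=\tfrac12A_u, & c_D&=A_d-c_Q-c_{H_d},
\label{eq:c}\\
c_L&=A_{y_N}-c_N, & c_E&=A_e-c_L-c_{H_d}.\nonumber
\end{align}
The tree-level terms that depend only on $S$ are then
\begin{equation}
\frac{1}{\kappa^2}\Big[(m_S^2-x^2)\,\xi^2
+2\Big(|x|+\frac{A_\kappa}{3}\cos3\theta\Big)\xi^3\Big],
\end{equation}
and Eq.~\eqref{eq:tad} gives $m_S^2-x^2=-3|x|\,(|x|-|A_\kappa|/3)$. Suppose
that there are $\zeta$ and $\epsilon>0$ such that
\begin{equation}
m_{\phi_a}^2+\zeta q_a-|c_a|^2\ge\epsilon\qquad
\text{for all $\phi_a\neq S$ and all $\theta$.}
\label{eq:hyp}
\end{equation}
Let $V_0$ be the potential at $S=s$ with all other fields set to zero. Using
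$2\xi^3-3|x|\xi^2+|x|^3=(\xi-|x|)^2(2\xi+|x|)$ and Eq.~\eqref{eq:x}, we obtain
\begin{align}
V-V_0\ \ge\ &\frac{1}{\kappa^2}\Big[\Big(|x|-\frac{|A_\kappa|}{3}\Big)
(\xi-|x|)^2(2\xi+|x|)
+\frac23\big(|A_\kappa|+A_\kappa\cos3\theta\big)\xi^3\Big]\nonumber\\
&+\epsilon\sum_{\phi_a\neq S}|\phi_a|^2-\frac{\zeta^2}{2g'^2}\,.
\label{eq:bound}
\end{align}

Only the last term is negative, and it does not depend on $\kappa$. Let
$\kappa\to0$ with the soft terms and $\lambda/\kappa$ fixed. At any point with
$V\le V_0$, both $S-s$ (up to a $Z_3$ rotation) and all the other fields then
remain bounded, while $s\to\infty$. In this bounded region the RH sneutrinos
have a diverging mass and decouple. What remains of $V-V_0$ tends uniformly to
the CMSSM potential plus a positive quadratic form in $S-s$. Hence, under
condition~\eqref{eq:hyp}, \emph{the global minimum of the full potential tends
to that of the corresponding CMSSM}, with $S=s$ and $\tilde N_i=0$.

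For the RH sneutrinos, Eq.~\eqref{eq:hyp} requires $2m_N>|A_N|+|x|$. This
holds throughout the new region, $P>1/3$ and $|A_0|\le\sqrt3\,m_0$. To see
this, set $m_0=1$ and $r=a_i=1-7P/3$, so that $0<r<2/9$.
Equation~\eqref{eq:sol} gives
\begin{equation}
m_N^2\ge\frac{1+6r^2}{7}\,,\qquad -m_S^2\le\frac27\,,\qquad
|A_N|\le\sqrt3\,r\,,\qquad|A_\kappa|\le\frac{\sqrt3\,(2-9r)}{7}\,.
\end{equation}
From Eq.~\eqref{eq:x}, $|x|\le|A_\kappa|/4+\sqrt{124}/28$. The
Cauchy--Schwarz inequality then yields
\begin{equation}
|A_N|+|x|\le0.522+1.176\,r\le0.71\sqrt{1+6r^2}
<\frac{2}{\sqrt7}\sqrt{1+6r^2}\le2m_N\,.
\end{equation}
The conditions on the MSSM fields are checked below for the scenario of
interest.

\section{Results}
\label{sec:res}

We first apply these results to the benchmarks of Ref.~\cite{CDMOS}. We then
turn to three equal couplings and $A_0\simeq0$, where the LSP can be a
higgsino or a singlino.

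\paragraph{Two large couplings:}

The benchmarks of Ref.~\cite{CDMOS} have $\lambda_{N_2}=\lambda_{N_3}=0.6$ and
a negligible $\lambda_{N_1}$. For $\ell\simeq24$ this gives $P\simeq0.19$, and
Eq.~\eqref{eq:master} requires $|A_0|>2.05\,m_0$. Equation~\eqref{eq:sol}
reduces to
\begin{equation}
m_S^2=m_2^2=m_3^2=(1-3P)\,(m_0^2-PA_0^2)\,.
\end{equation}
For $A_0=-3.5\,m_0$ we find $m_S^2\simeq-0.57\,m_0^2$, in line with the sign
change observed in that work. However, the sneutrino masses turn negative at
the same scale, $Q\simeq3\times10^{13}$~GeV. The direction
$\tilde N_3=i\tilde N_2$, with all other fields zero, is $F$- and $D$-flat,
and along it $V=2m_2^2(Q)|\tilde N_2|^2$ with $Q\sim\lambda_N|\tilde N_2|$. It
has a minimum at $|\tilde N_2|\sim10^{13}$~GeV, far deeper than
Eq.~\eqref{eq:x}. The vacuum of these benchmarks is thus only metastable. We
have not computed its lifetime.

\paragraph{The focus-point region:}

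Through Eq.~\eqref{eq:map} we can use the CMSSM analysis of Ref.~\cite{EOSS}.
We need the following results from it, all for $A_0=0$ and $\mu>0$.
\begin{itemize}
\item[(i)] There is a strip with a higgsino LSP of mass $\mu\simeq1.1$~TeV and
$\Omega h^2=0.12$. It passes through $(m_{1/2},m_0)\simeq(5,11)$~TeV for
$\tan\beta=40$, through $(5,11.3)$~TeV for $\tan\beta=50$, and through
$(2.5,6.9)$~TeV for $\tan\beta=56$.
\item[(ii)] On this strip, {\tt FeynHiggs 2.18.1} gives $m_h$ within
$1.5$~GeV ($0.5$~GeV) of the measured value for $m_{1/2}$ between $2.4$ and
$6.6$~TeV ($3.6$ and $5$~TeV) at $\tan\beta=20$. The ranges are similar at
$\tan\beta=40$. At $\tan\beta=55$ the same holds for
$m_{1/2}\gtrsim2.5$~TeV ($3$~TeV).
\end{itemize}
It remains to determine $B_0$. With $\eta=(\tan\beta/50)^2$, the one-loop
running in Appendix~\ref{app:mssm} gives
\begin{align}
m_A^2&\simeq\mu^2+(1-0.68\,\eta)\,m_0^2+(0.43-0.73\,\eta)\,m_{1/2}^2\,,
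\label{eq:mA}\\
B_0&\simeq\frac{m_A^2}{\mu\tan\beta}+(0.13-0.22\,\eta)\,m_{1/2}\,.
\label{eq:B0}
\end{align}
To allow for thresholds and two-loop terms, we assign an uncertainty of $10\%$
to $\eta$ and a further $0.05\,m_{1/2}$ to $B_0$. The results are shown in
Table~\ref{tab:B0}. Since $B_0$ falls from about $0.3\,m_0$ to near zero as
$\tan\beta$ grows, it crosses the range covered by Eq.~\eqref{eq:map}.

\begin{table}[t]
\centering
\begin{tabular}{ccc|ccccc}
\hline
 & & & \multicolumn{5}{c}{$B_0$ for $\tan\beta=$}\\
$m_{1/2}$ & $m_0$ & $\mu$ & 30 & 40 & 45 & 50 & 55\\
\hline
5 & 11.3 & 1.1 & 3.3 & 1.6 & 0.9 & 0.2 & --\\
3 & 8.1 & 0.7 & 2.6 & 1.3 & 0.8 & 0.3 & $-0.2$\\
\hline
\end{tabular}
\caption{\footnotesize Estimates of $B_0$ from Eqs.~\eqref{eq:mA} and
\eqref{eq:B0} in the higgsino scenario (first row) and the singlino scenario
(second row). All masses are in TeV.}
\label{tab:B0}
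\end{table}

\paragraph{Higgsino scenario:}

For $2|B_0|>\mu$ the singlino is heavier than the higgsinos, and away from
degeneracy the relic density is that of the CMSSM. In the first row of
Table~\ref{tab:B0}, $\mu/2<B_0<m_0/4$ corresponds to
$33\lesssim\tan\beta\lesssim47$. For example, $\tan\beta=40$ needs
$\lambda_N(M_{\rm GUT})\simeq1.0$ and gives $m_{\tilde S}\simeq3$~TeV. By (i)
and (ii), these points have the observed $m_h$ and $\Omega h^2$.

This scenario also inherits a difficulty of the CMSSM. The spin-independent
cross section is
$\sigma_{\rm SI}\simeq8\times10^{-45}\,(c_h/0.1)^2~{\rm cm}^2$, where
$c_h=|\partial m_{\rm LSP}/\partial v|$ and $v=246$~GeV~\cite{CHPR}. For a
higgsino at large $\tan\beta$,
\begin{equation}
c_h\simeq\frac{M_Z^2}{v}\left(\frac{\cos^2\theta_W}{M_2-\mu}
+\frac{\sin^2\theta_W}{M_1-\mu}\right),
\end{equation}
with $M_1\simeq0.46\,m_{1/2}$ and $M_2\simeq0.84\,m_{1/2}$. The 2024
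LUX-ZEPLIN limit, about $3\times10^{-47}~{\rm cm}^2$ at
1~TeV~\cite{LZ,Martin}, then requires $m_{1/2}\gtrsim9$~TeV at tree level.
This is in tension with (ii). The next scenario, which has no counterpart in
the CMSSM, avoids the problem.

\paragraph{Singlino scenario:}

Let the singlino be lighter than the higgsinos by a small amount
$\Delta=\mu-2B_0$. We take $\mu=0.7$~TeV, so that $B_0\simeq0.35$~TeV. We
choose $m_{1/2}=3$~TeV, for which (ii) applies up to $\tan\beta=55$.
Interpolating (i) puts the strip at $m_0\simeq7.8$~TeV, and the lower value of
$\mu$ moves this to $m_0\simeq8.1\pm0.3$~TeV (see Appendix~\ref{app:mssm}).
The Higgs mass depends only logarithmically on $m_0$ and $\mu$, and is
essentially unchanged.

Even with all our uncertainties added linearly, $B_0\gtrsim0.9$~TeV at
$\tan\beta=40$ and $B_0\lesssim0.25$~TeV at $\tan\beta=55$. The required value
is therefore attained in between. For $\lambda=10^{-3}$,
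Eq.~\eqref{eq:map} gives
\begin{equation}
\tan\beta=49\pm4\,,\qquad\lambda_N(M_{\rm GUT})\simeq0.92\,,\qquad
\kappa\simeq5\times10^{-4}\,,\qquad M_N\simeq600~{\rm TeV}\,,
\end{equation}
with $s=700$~TeV and $m_A\simeq4.5$~TeV. Taking $A_0=100$~GeV yields
$m_a\simeq20$~GeV. The same estimate at $m_{1/2}=4$~TeV, inside the narrower
Higgs mass range of (ii), gives $m_0\simeq9.8$~TeV and $\tan\beta\simeq50$.

The singlino mixes with a higgsino by an angle
$\vartheta\simeq\lambda v/2\Delta\sim10^{-2}$. At freeze-out,
$T_f\simeq\mu/25$, weak scatterings convert one into the other at a rate of
order $\vartheta^2G_F^2T_f^5\sim10^{-7}$~GeV. The Hubble rate is only
$H\sim10^{-15}$~GeV, so the standard treatment of coannihilation
applies~\cite{GS}. There are eight higgsino and two singlino degrees of
freedom, and only the former annihilate. Normalizing to (i),
\begin{equation}
\Omega h^2\simeq0.12\left(\frac{\mu}{1.1~{\rm TeV}}\right)^2
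\left[z_f\int_{z_f}^\infty\frac{dz}{z^2}
\Big(1+\tfrac14e^{z\Delta/\mu}\Big)^{-2}\right]^{-1},\qquad z_f\simeq25\,.
\end{equation}
We have neglected the splittings among the higgsinos and the variation of
$z_f$ and of the Sommerfeld factor. This expression increases continuously
with $\Delta$, starting from $0.12\,(\mu/0.88~{\rm TeV})^2$. For $\mu=0.7$~TeV
it starts at $0.076$ and reaches $0.12$ at $\Delta\simeq8$~GeV. Moderate
corrections to the formula only shift this value of $\Delta$.

None of the new states releases entropy after freeze-out. The RH (s)neutrinos
have widths of order $m_\nu M_N^2/4\pi v^2\gtrsim10^{-7}$~GeV for an effective
seesaw mass $m_\nu\gtrsim10^{-3}$~eV. The singlet scalar, of mass
$m_s\sim1$~TeV, has a width of order $m_s^3/64\pi s^2\sim10^{-5}$~GeV. That of
the pseudoscalar is of order $3m_am_b^2/16\pi s^2\sim10^{-11}$~GeV. All are
much larger than $H(T_f)$. As usual, we assume that $Z_3$ domain walls and the
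gravitino are cosmologically harmless~\cite{review}.

Mixing shifts the LSP mass by $-\lambda^2v^2/4\Delta$, so that
$c_h\sim\lambda^2v/2\Delta\sim10^{-5}$ and
$\sigma_{\rm SI}<10^{-50}~{\rm cm}^2$. This is more than three orders of
magnitude below the limit. Spin-dependent scattering and present-day
annihilation are likewise suppressed by powers of $\lambda$. The gluino and
sfermions are heavier than 5~TeV, and the compressed higgsinos are well above
the collider limits of about 200~GeV~\cite{Martin}.

Finally, we check Eq.~\eqref{eq:hyp} with $\zeta=4\mu^2\simeq2~{\rm TeV}^2$.
For $H_u$ we have $m_{H_u}^2\simeq-\mu^2$, so the left-hand side is about
$\mu^2$. For $H_d$, $m_{H_d}^2\simeq20~{\rm TeV}^2$ while
$|c_{H_d}|\lesssim0.6$~TeV. For the sfermions, Appendix~\ref{app:mssm} gives
soft masses squared above $0.45\,m_0^2\simeq29~{\rm TeV}^2$ and
$|c_a|\lesssim4$~TeV. The condition holds with a wide margin. The vacuum is
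therefore as stable as that of the CMSSM, where $A_0\simeq0$ and
$m_0>m_{1/2}$ satisfy the known charge- and colour-breaking
constraints~\cite{CLM}.

\section{Conclusions}
\label{sec:con}

We have obtained the soft terms of the singlet sector of the CNMSSM with RH
neutrinos in closed form, and from them the condition for a singlet VEV,
Eq.~\eqref{eq:master}. Two families can relax $|A_0|>3m_0$ at most to
$|A_0|>\sqrt3\,m_0$. Three comparable families remove the bound at
perturbative coupling, and Eq.~\eqref{eq:bound} shows that they can do so
without creating deeper vacua.

This gives access to the focus-point region, with $m_0\sim10$~TeV. There a
singlino LSP can have the observed thermal abundance together with an
acceptable Higgs mass, so the dilution needed in Ref.~\cite{CDMOS} is not
intrinsic to the model. The scenario predicts higgsinos below about 0.9~TeV,
$\tan\beta\simeq50$, no signal in direct detection, and RH neutrinos with
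$M_{N_3}<M_{N_1}+M_{N_2}$.

The region is tuned, since $\mu^2/m_0^2$, $3P-1$ and $\Delta/\mu$ are all at
or below the percent level. Its location has been estimated analytically, with
the Higgs mass taken from Ref.~\cite{EOSS}. Precise benchmark points will
require a dedicated spectrum calculation.

\appendix

\section{One-loop correction to the singlet potential}
\label{app:one}

In a background $S$, a RH neutrino has mass $M=2|\lambda_NS|$. Its scalar
partners have squared masses $M^2+m_N^2\pm2|\lambda_N(\kappa S^{*2}+A_NS)|$.
We expand the Coleman--Weinberg potential of three equal families for $M$ much
larger than the soft terms, and set $Q=2|\lambda_Ns|$. Up to terms of fourth
order in the soft masses, the result is $V_1+V_2$, with
\begin{equation}
V_1=\frac{P}{\ell}\,m_N^2|S|^2\Big(\ln\frac{|S|^2}{s^2}-1\Big),\qquad
V_2=\frac{P}{2\ell}\,|\kappa S^{*2}+A_NS|^2\ln\frac{|S|^2}{s^2}\,.
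\label{eq:V1}
\end{equation}
For $m_N^2>0$, $V_1$ has its global minimum at $|S|=|s|$. It deepens the
vacuum and raises the singlet scalar mass, but does not alter
Eq.~\eqref{eq:tad}. Including $V_2$, that equation becomes
\begin{equation}
2x^2+A_\kappa x+m_S^2+\frac{P}{2\ell}\,(x+A_N)^2=0\,.
\end{equation}
Since $P/2\ell<0.01$, the change in $x$ at $A_0\simeq0$ is below $0.3\%$, even
when $3P-1$ is small. The corrections to $B$ and $m_a^2$ are proportional to
the logarithm, which vanishes at this scale.

\section{Two-loop correction to the critical coupling}
\label{app:two}

For three equal couplings let $h=\lambda_N^2/16\pi^2$. Then
$dh/d\ln Q=2h\Gamma$, where $\Gamma=\gamma_S+2\gamma_N$. At two
loops~\cite{MV,BBS},
\begin{equation}
\gamma_S=6h-48h^2\,,\qquad\Gamma=14h-128h^2\,.
\end{equation}
The soft beta functions follow from the anomalous dimensions~\cite{Yamada}.
Dropping terms of order $A_0^2$, and writing $\Sigma=m_S^2+2m_N^2$,
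\begin{equation}
\frac{d\ln\Sigma}{d\ln Q}=\frac{d\ln A_N}{d\ln Q}=2h\,\partial_h\Gamma\,,\qquad
\frac{dm_S^2}{d\ln Q}=2\Sigma\,h\,\partial_h\gamma_S\,,\qquad
\frac{dA_\kappa}{d\ln Q}=6A_N\,h\,\partial_h\gamma_S\,.
\end{equation}
Hence $\Sigma/3m_0^2=A_N/A_0=\Gamma(h)/\Gamma(h_0)$, where $h_0$ is the
GUT-scale value. Integrating once more, we recover $m_S^2=(1-3P)m_0^2$ and
$A_\kappa=(1-3P)A_0$, now with
\begin{equation}
P=\frac{\gamma_S(h_0)-\gamma_S(h)}{\Gamma(h_0)}\,.
\end{equation}
The condition $P=1/3$ reads $18h(1-8h)=4h_0(1-4h_0)$, that is,
$1/h\simeq9/(2h_0)+10$. The running gives
$1/h\simeq1/h_0+28\,\ell-\frac{64}{7}\ln(h_0/h)$. Combining the two,
Eq.~\eqref{eq:crit} is replaced by
\begin{equation}
\lambda_N^2(M_{\rm GUT})>\frac{2\pi^2}{\ell-0.85}\,,
\end{equation}
which raises the critical coupling by $2\%$.

\section{Running of the MSSM parameters}
\label{app:mssm}

We use one-loop solutions of the type given in Ref.~\cite{IL}, for $A_0=0$.
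For $f=t,b,\tau$, let $\alpha_f=y_f^2/8\pi^2$ and $n_f=(3,3,1)$. Then
$\alpha_f'=\alpha_f\,(G_f-\sum_gk_{fg}\alpha_g)$, with
\begin{equation}
k=\begin{pmatrix}6&1&0\\1&6&1\\0&3&4\end{pmatrix},\qquad
8\pi^2G=\begin{pmatrix}
\frac{16}{3}g_3^2+3g_2^2+\frac{13}{9}g'^2\\[2pt]
\frac{16}{3}g_3^2+3g_2^2+\frac79g'^2\\[2pt]
3g_2^2+3g'^2\end{pmatrix}.
\end{equation}
Define $\rho_f$ by $\rho_f'=1-G_f\rho_f$ and $\rho_f(0)=0$, and set
$\omega_f=\alpha_f(\ell-\rho_f)$ and $K_f=\sum_gk_{fg}\omega_g$. If we neglect
the differences between the $\rho_f$ in the off-diagonal terms, then
$\omega_f'=\alpha_f(\ell G_f-K_f)$. Substitution into the MSSM RGEs then shows
that
\begin{align}
A_f&=(K_f-\ell G_f)\,m_{1/2}\,,\\
B-B_0&=\Big[\sum_fn_f\omega_f-\frac{\ell}{8\pi^2}(3g_2^2+g'^2)\Big]m_{1/2}\,,\\
m_{H_d}^2&=m_0^2+0.43\,m_{1/2}^2-3J_b-J_\tau\,,\\
J_f&=\alpha_f\Big[3\rho_fm_0^2
+\big(\ell^2G_f-(\ell-\rho_f)K_f\big)m_{1/2}^2\Big].
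\end{align}
The coefficient $0.43$ is the gaugino contribution at $Q=10$~TeV, where
$\ell=27.6$. At this scale we take $g_3^2=0.94$, $g_2^2=0.40$, $g'^2=0.135$,
$y_t=0.76$, $y_b=0.58\sqrt\eta$ and $y_\tau=0.51\sqrt\eta$. The gauge running
gives $\rho_f\simeq(12.3,\,12.5,\,20.5)$. At large $\tan\beta$ the
minimization conditions are $m_A^2\simeq m_{H_d}^2+\mu^2$ and
$B\simeq m_A^2/(\mu\tan\beta)$. Equations~\eqref{eq:mA} and \eqref{eq:B0}
follow, with $K_f$ evaluated at $\eta=1$.

As a check, Ref.~\cite{EOSS} finds that for $\tan\beta=50$ and
$m_{1/2}=7.8$~TeV both $\mu\simeq M_1$ and $m_A\simeq2M_1\simeq7.2$~TeV occur
near $m_0=13$~TeV. Equation~\eqref{eq:mA} gives $m_A\simeq7.0$~TeV there. For
$m_{1/2}=5$~TeV, the same work has $\mu\simeq M_1\simeq2.3$~TeV at
$m_0\simeq10$~TeV and $\mu\simeq1.1$~TeV at $m_0\simeq11.3$~TeV. This gives
$\partial\mu^2/\partial m_0^2\simeq-0.15$, which we used to shift $m_0$ in the
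singlino scenario.

The sfermion masses most reduced by Yukawa couplings are those of
$\tilde t_R$ and $\tilde\tau_R$, which are shifted by $-2J_t$ and $-2J_\tau$.
Their $m_0^2$ coefficients are $0.46$ and $1-0.41\,\eta$, and their
$m_{1/2}^2$ coefficients are positive. The squark trilinear parameters lie
between about $-1.5\,m_{1/2}$ (third family) and $-2.0\,m_{1/2}$ (light
families). Those of the sleptons are below $0.6\,m_{1/2}$ in magnitude.
Inserted in Eq.~\eqref{eq:c}, these values give the bound on $|c_a|$ quoted in
Section~\ref{sec:res}.

\small
\begin{thebibliography}{99}
\bibitem{review} U.~Ellwanger, C.~Hugonie and A.~M.~Teixeira,
Phys. Rept. {\bf 496} (2010) 1.
\bibitem{FJR} H.~P.~Nilles, M.~Srednicki and D.~Wyler,
Phys. Lett. B {\bf 120} (1983) 346;
J.~M.~Fr\`ere, D.~R.~T.~Jones and S.~Raby, Nucl. Phys. B {\bf 222} (1983) 11.
\bibitem{DET} A.~Djouadi, U.~Ellwanger and A.~M.~Teixeira,
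JHEP {\bf 04} (2009) 031 [arXiv:0811.2699].
\bibitem{FMM} K.~L.~Chan, U.~Chattopadhyay and P.~Nath,
Phys. Rev. D {\bf 58} (1998) 096004;
J.~L.~Feng, K.~T.~Matchev and T.~Moroi, Phys. Rev. Lett. {\bf 84} (2000) 2322.
\bibitem{EOSS} J.~Ellis, K.~A.~Olive, V.~C.~Spanos and I.~D.~Stamou,
Eur. Phys. J. C {\bf 83} (2023) 246 [arXiv:2210.16337], Sections 2 and 3.2.
\bibitem{CDMOS} D.~G.~Cerde\~no, V.~De Romeri, V.~Mart\'in-Lozano, K.~A.~Olive
and O.~Seto, Eur. Phys. J. C {\bf 78} (2018) 290 [arXiv:1707.03990].
\bibitem{MSY} H.~Murayama, H.~Suzuki and T.~Yanagida,
Phys. Lett. B {\bf 291} (1992) 418.
\bibitem{BBS} K.~J.~Bae, H.~Baer and H.~Serce,
Phys. Rev. D {\bf 91} (2015) 015003 [arXiv:1410.7500].
\bibitem{FS} P.~Fileviez P\'erez and S.~Spinner,
Phys. Rev. D {\bf 83} (2011) 035004.
\bibitem{E6} P.~Athron, S.~F.~King, D.~J.~Miller, S.~Moretti and R.~Nevzorov,
Phys. Rev. D {\bf 80} (2009) 035009.
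\bibitem{KO} R.~Kitano and K.~Oda,
Phys. Rev. D {\bf 61} (2000) 113001 [hep-ph/9911327].
\bibitem{EH} U.~Ellwanger and C.~Hugonie, Eur. Phys. J. C {\bf 78} (2018) 735.
\bibitem{MV} S.~P.~Martin and M.~T.~Vaughn, Phys. Rev. D {\bf 50} (1994) 2282.
\bibitem{Kazakov} D.~I.~Kazakov, Phys. Lett. B {\bf 449} (1999) 201;
K.~Choi, K.~S.~Jeong and K.~Okumura, JHEP {\bf 09} (2005) 039.
\bibitem{CHPR} C.~Cheung, L.~J.~Hall, D.~Pinner and J.~T.~Ruderman,
JHEP {\bf 05} (2013) 100.
\bibitem{LZ} J.~Aalbers et al. (LZ Collaboration), arXiv:2410.17036.
\bibitem{Martin} S.~P.~Martin, arXiv:2412.08958.
\bibitem{GS} K.~Griest and D.~Seckel, Phys. Rev. D {\bf 43} (1991) 3191.
\bibitem{CLM} J.~A.~Casas, A.~Lleyda and C.~Mu\~noz,
Nucl. Phys. B {\bf 471} (1996) 3.
\bibitem{Yamada} Y.~Yamada, Phys. Rev. D {\bf 50} (1994) 3537.
\bibitem{IL} L.~E.~Ib\'a\~nez and C.~L\'opez,
Nucl. Phys. B {\bf 233} (1984) 511.
\end{thebibliography}

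\end{document}
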